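\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\spf}{\mathfrak{sp}_4}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
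\DeclareMathOperator{\simil}{sim}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title[Lang--Trotter bounds for Siegel modular forms]
{Short proofs of Lang--Trotter bounds for Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar, Kumari and Weiss proved an adelic open image theorem for a genus two
Siegel eigenform, and used it to bound the number of primes $p\le x$ with a
given Hecke eigenvalue $a_p=a$. We prove a stronger form of their
unconditional bound from a single residual representation, with no open image
theorem and no inner twists. We also give a short proof of the open image
theorem itself, and recover their bounds under GRH, with a better exponent
when $a=0$.
\end{abstract}
\maketitle

\section{Introduction}

For a non-CM elliptic curve over $\Q$, Lang and Trotter \cite{LT} predict that
the number of primes $p\le x$ with a given Frobenius trace grows like a
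constant multiple of $x^{1/2}/\log x$. Kumar, Kumari and Weiss \cite{KKW}
studied the same counting problem for Siegel modular forms. They determined
the adelic image of Galois, and deduced one upper bound unconditionally and
another under the Generalised Riemann Hypothesis (GRH). This paper gives
shorter proofs of these three results.

Throughout, $f$ is a cuspidal genus two Siegel eigenform of level $N$ and
weight $(k_1,k_2)$, where $k_1\ge k_2\ge2$. Our hypotheses are those of
\cite{KKW}: the automorphic representation of $f$ has a cuspidal lift to
$\GL_4$, and this lift is not an automorphic induction or a symmetric cube.
Write $\varepsilon$ for the central character and $a_p$ for the eigenvalue of
$T_p$. Let $E\subset\C$ be the number field generated by the $a_p$ with
$p\nmid N$ and the values of $\varepsilon$. Let $F\subseteq E$ be the fixed
field of the inner twists of $f$ (see Section~\ref{sec:intro-image}), and put
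\[
 n=[F:\Q],\qquad w=k_1+k_2-3,\qquad
 \pi_f(x,a)=\#\{p\le x: p\nmid N,\ a_p=a\}.
\]
Implied constants depend at most on $f$, and $x$ is always large.

\begin{theorem}\label{thm:uncond}
For every $a\in\OO_E$,
\[
 \pi_f(x,a)\ll\frac{x\,(\log\log x)^{1/10}}{(\log x)^{1+1/10}}.
\]
For $a=0$,
\[
 \pi_f(x,0)\ll\frac{x\,(\log\log x)^{1/4}}{(\log x)^{1+1/4}}.
\]
\end{theorem}

This contains \cite[Thm.~1.1]{KKW}, which gives
$x/(\log x)^{1+\alpha-\epsilon}$ with $\alpha=\frac n{10n+1}<\frac1{10}$ for
$a\in\OO_F$, and with $\alpha=\frac n{7n+1}<\frac17$ for $a=0$.

\begin{theorem}\label{thm:cond}
Assume GRH. For every $a\in\OO_F$,
\[
 \pi_f(x,a)\ll\frac{x^{1-\alpha}}{(\log x)^{1-2\alpha}},\qquad
 \alpha=\begin{cases} n/(11n+1)&\text{if }a\ne0,\\ 1/8&\text{if }a=0.\end{cases}
\]
\end{theorem}

This contains \cite[Thm.~1.2]{KKW}, where the exponent for $a\ne0$ is the same
and the exponent for $a=0$ is $\frac n{10n+1}$.

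Bounds of this kind go back to Serre \cite{Ser81}. For $\GL_2$ they were
sharpened by Wan \cite{Wan} and Thorner--Zaman \cite{TZ}, among others, and
under GRH by Murty--Murty--Saradha \cite{MMS} and Zywina \cite{Zyw}. Generic
abelian varieties were treated by Cojocaru--Davis--Silverberg--Stange
\cite{CDSS}. For generic abelian surfaces, Cojocaru and Wang \cite{CW} obtain
$\alpha=\frac1{12}$ under GRH, and $\alpha=\frac1{11}$ when $a=0$. For $a=0$,
Bella\"iche \cite{Bel} saves $x^{1/10}$ by assuming Artin's conjecture as well.

\subsection{Images of Galois representations}\label{sec:intro-image}

An embedding $\sigma\colon E\to\C$ and a Dirichlet character $\chi$ form an
\emph{inner twist} of $f$ if $\sigma(a_p)=\chi(p)a_p$ for almost all $p$.
(``Almost all'' means all but finitely many.) The field $F$ consists of the
elements of $E$ fixed by every such $\sigma$. Let $K$ be the abelian extension
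of $\Q$ cut out by the characters $\chi$, and let $G_K$ be its absolute Galois
group. With $\simil$ denoting the similitude character, set
\[
 \G(R)=\{(g,\nu)\in\GSp_4(\OO_F\otimes R)\times R^\times:\simil(g)=\nu^w\}.
\]

Let $\LL'$ be the set of primes $\ell\ge5$ for which the $\ell$-adic
representations of $f$ are de Rham at $\ell$, and crystalline if $\ell\nmid N$.
Let $\LL\subseteq\LL'$ be the subset for which their restrictions to $G_K$ have
a model $G_K\to\GSp_4(F\otimes\Q_\ell)$. By Lemma~\ref{lem:twists}, almost all
$\ell\in\LL'$ have a model over $\OO_F\otimes\Z_\ell$. Choose models, integral
whenever possible. Adjoining the cyclotomic character gives
\[
 \tilde\rho_\ell\colon G_K\to\G(\Q_\ell),\qquad
 \tilde\rho_\LL\colon G_K\to\G(\widehat\Q_\LL),\qquad\text{where }
 \widehat\Q_\LL=\Q\otimes\prod_{\ell\in\LL}\Z_\ell .
\]
The following is the open image theorem of \cite{KKW}.

\begin{theorem}\label{thm:image}
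\leavevmode
\begin{enumerate}
\item For every $\ell\in\LL$, the image of $\tilde\rho_\ell$ is open in
$\G(\Q_\ell)$. For an integral model it is thus an open subgroup of
$\G(\Z_\ell)$.
\item For almost all $\ell\in\LL$, this image equals $\G(\Z_\ell)$.
\item The image of $\tilde\rho_\LL$ is open in $\G(\widehat\Q_\LL)$.
\end{enumerate}
\end{theorem}

\subsection{Methods}

We use no result of \cite{KKW}. Like that paper, we start from the earlier
theorem of Weiss \cite{Wei} that the residual images contain $\Sp_4(\F_\ell)$.

\subsubsection{The image of Galois}
The proof in \cite{KKW} treats the primes above $\ell$ one at a time, using a
theorem of Pink and Mitchell's classification of the subgroups of
$\mathrm{PSp}_4$. It joins them by two applications of Goursat's lemma, and
then joins different $\ell$ by studying simple subquotients.

We instead observe that the adjoint representation on
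$\spf(\OO_F\otimes k)$ is multiplicity free, both for $k=\Q_\ell$ and for
$k=\F_\ell$. This identifies the Lie algebra of the image at all primes above
$\ell$ at once. Modulo $\ell$, a theorem of Nori leads back from the Lie
algebra to the group. This use of the adjoint representation and its trace
field comes from the theory of strong approximation \cite{Wf,Nor}. To separate
different $\ell$, we take commutators in a Sylow subgroup.

\subsubsection{Lang--Trotter bounds}
In \cite{KKW}, the unconditional bound comes from Serre's Chebotarev theorem
for $\ell$-adic Lie groups, and so needs the open image theorem. We work modulo
one prime of degree one, whose size grows with $x$, as is done for $\GL_2$ in
\cite{Wan,TZ}. The Brun--Titchmarsh inequality of \cite{TZ} depends on the
index of an abelian subgroup, and the scalars already have small enough index.

For $a=0$, the classical factorisation of $a_p$ in terms of Satake parameters
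shows that Frobenius fixes many lines in the five-dimensional representation.
It then suffices to count prime ideals in a few fields of degree $O(\ell^4)$.

Theorem~\ref{thm:image} is needed only for Theorem~\ref{thm:cond} with
$a\ne0$. In that case our counting argument is not new. It is the method of
\cite{MMS}, as adapted in \cite{KKW,CW}, and we include it for completeness.

\subsection{Outline of the paper}
Section~\ref{sec:galois} collects what we need about Galois representations,
and Section~\ref{sec:image} proves Theorem~\ref{thm:image}.
Section~\ref{sec:cheb} states the analytic inputs. Theorems~\ref{thm:uncond}
and~\ref{thm:cond} are proved in Sections~\ref{sec:uncond}
and~\ref{sec:cond}. For Theorem~\ref{thm:uncond}, the reader can pass directly
from Lemma~\ref{lem:primes} to Section~\ref{sec:cheb}.

\section{Galois representations attached to Siegel modular forms}
\label{sec:galois}

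For $p\nmid N$, the Hecke polynomial of $f$ is
\[
 P_p(X)=X^4-a_pX^3+b_pX^2-\varepsilon(p)p^wa_pX+\varepsilon(p)^2p^{2w}
 \in\OO_E[X].
\]
We recall two standard facts. By unitarity,
$\overline{a_p}=\varepsilon(p)^{-1}a_p$. All Galois conjugates of $a_p$ and
$b_p$ have size at most $p^{O(1)}$, by the trivial bound for Hecke eigenvalues
applied to the conjugates of $f$.

Each embedding $\tau\colon E\to\overline\Q_\ell$ gives a continuous semisimple
representation $\rho_\tau\colon G_\Q\to\GSp_4(\overline\Q_\ell)$, constructed
by Taylor, Laumon and Weissauer (see \cite[\S3]{Wei}). It is unramified at
$p\nmid N\ell$, and $\rho_\tau(\Frob_p)$ has characteristic polynomial
$\tau(P_p)$ and similitude $\tau(\varepsilon(p))p^w$. If $\lambda$ is the prime
of $E$ determined by $\tau$, we write
$\bar\rho_\lambda\colon G_\Q\to\GSp_4(\OO_E/\lambda)$ for the semisimplified
reduction.

\begin{theorem}[Weiss {\cite[Thms.~1.1, 1.2 and \S\S3, 5]{Wei}}]
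\label{thm:weiss}
\leavevmode
\begin{enumerate}
\item The set $\LL'$ has Dirichlet density $1$. It contains every prime
$p\nmid6N$ for which $P_p$ has distinct roots.
\item For almost all $\ell\in\LL'$ and all $\lambda\mid\ell$, the image of
$\bar\rho_\lambda$ contains a conjugate of $\Sp_4(\F_\ell)$.
\item For $\ell\in\LL'$, each $\rho_\tau$ is irreducible on every open subgroup
of $G_\Q$.
\end{enumerate}
\end{theorem}

If $k_2>2$, then $\LL'$ contains all $\ell\ge5$. If $k_2=2$, the criterion in
(i) is due to Jorza \cite[Thm.~4.1]{Jor}.

Call $\ell\ge5$ \emph{good} if $E$ has a prime $\lambda\mid\ell$ of degree one
such that
\[
 \Sp_4(\F_\ell)\subseteq\bar\rho_\lambda(G_\Q)\subseteq\GSp_4(\F_\ell).
\]
By (ii), almost all $\ell\in\LL'$ that split completely in $E$ are good.

\begin{lemma}\label{lem:primes}
The set $\LL'$ has natural density $1$. Consequently $[y,2y]$ contains a good
prime for every large $y$.
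\end{lemma}

\begin{proof}
Since $\LL'$ has Dirichlet density $1$, there are arbitrarily large good primes
$\ell$. In each coset of $\Sp_4(\F_\ell)$ in $\GSp_4(\F_\ell)$, the elements
with a repeated eigenvalue lie on a proper subvariety of bounded degree, so
their proportion is $O(1/\ell)$. By Chebotarev's theorem, the primes $p$ for
which $P_p$ has a repeated root have upper natural density $O(1/\ell)$. Let
$\ell\to\infty$ and apply Theorem~\ref{thm:weiss}(i). The last assertion
follows because the primes that split completely in $E$ have positive natural
density.
\end{proof}

\begin{lemma}\label{lem:dense}
For $\ell\in\LL'$, every open subgroup of $G_\Q$ has Zariski dense image in
$\PGSp_4$ under each $\rho_\tau$.
\end{lemma}

\begin{proof}
This is essentially in \cite[\S5]{Wei}. The connected semisimple irreducible
subgroups of $\Sp_4$ are $\Sp_4$ and $\Sym^3\SL_2$. So if the lemma fails,
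Theorem~\ref{thm:weiss}(iii) puts the image of $\rho_\tau$ in the normaliser
$\mathbb G_m\cdot\Sym^3\SL_2$. The roots of almost every $P_p$ then form a
geometric progression. By Chebotarev's theorem, so do the eigenvalues of every
element of $\Sp_4(\F_q)$, for every good prime $q$. This is false for the
eigenvalues $t,1,1,t^{-1}$ when $t^6\ne1$.
\end{proof}

\subsection{Inner twists}

Let $\Sigma$ be the set of primes $p\nmid N$ that split completely in $K$, and
put $t_p=(a_p^2-b_p)/p^w$. Since $\spf\cong\Sym^2\otimes\simil^{-1}$, the trace
of $\rho_\tau(\Frob_p)$ on $\spf$ is $\tau(t_p)$ whenever $\varepsilon(p)=1$.
The next lemma follows Momose and Ribet \cite{Mom,Rib}. Compare
\cite[\S2.1]{KKW}, where the five-dimensional representation is used in place
of $\spf$.

\begin{lemma}\label{lem:twists}
\leavevmode
\begin{enumerate}
\item The extension $K/\Q$ is finite, $\varepsilon$ is trivial on $G_K$, and
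$P_p\in\OO_F[X]$ for $p\in\Sigma$.
\item For almost all $\ell\in\LL'$, the groups $\bar\rho_\lambda(G_K)$ with
$\lambda\mid\ell$ contain a conjugate of $\Sp_4(\F_\ell)$, and the
$\rho_\tau|_{G_K}$ have a model $G_K\to\GSp_4(\OO_F\otimes\Z_\ell)$.
\item The $t_p$ with $p\in\Sigma$ generate $F$, even if finitely many $p$ are
omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\ell\in\LL'$ and identify $\overline\Q_\ell$ with $\C$. Let $\rho$ be the
representation attached to the inclusion $E\subset\C$. By the theorems of
Chebotarev and Brauer--Nesbitt, $(\sigma,\chi)$ is an inner twist exactly when
$\rho_\sigma\cong\rho\otimes\chi$.

(i) An isomorphism $\rho\otimes\chi\cong\rho\otimes\chi'$ commutes with the
image of an open subgroup, so it is scalar and $\chi=\chi'$. Thus $\sigma$
determines $\chi$, and $K/\Q$ is finite. Complex conjugation and
$\varepsilon^{-1}$ form an inner twist, so $\varepsilon|_{G_K}=1$. For
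$p\in\Sigma$, choosing $\ell\ne p$ shows that every inner twist fixes $P_p$.

(ii) The first claim holds because $K/\Q$ is abelian and $\Sp_4(\F_\ell)$ is
perfect. Hence $\rho_\tau|_{G_K}$ is residually absolutely irreducible. By (i)
and Chebotarev's theorem, its character depends only on $\tau|_F$ and takes
values in the closure $\OO$ of $\tau(\OO_F)$. By Carayol's theorem
\cite[Thm.~2]{Car}, a residually absolutely irreducible representation with
traces in $\OO$ can be realised on $\OO^4$. The alternating forms with the
given similitude character are the solutions of linear equations over $\OO$,
so one of them is defined over $\OO$ and has non-zero reduction. The radical of
that reduction is $G_K$-stable, hence zero. This gives a model in
$\GSp_4(\OO)$. Take the product over the primes of $F$ above $\ell$.

(iii) By (i), the $t_p$ lie in $F$. We must show that an embedding
$\sigma\colon E\to\C$ fixing almost all of them fixes $F$. For such a $\sigma$,
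the actions of $G_K$ on $\spf$ through $\rho$ and $\rho_\sigma$ have the same
character. They are irreducible by Lemma~\ref{lem:dense}, hence isomorphic. An
isomorphism normalises the common Zariski closure $\PGSp_4\subset\GL(\spf)$ of
their images, and every automorphism of the algebraic group $\PGSp_4$ is inner.
After conjugating $\rho_\sigma$, we may therefore assume that $\rho$ and
$\rho_\sigma$ agree projectively on $G_K$.

For $\gamma\in G_\Q$, the element $\rho(\gamma)^{-1}\rho_\sigma(\gamma)$ now
centralises the projective image of the normal subgroup $G_K$. By
Lemma~\ref{lem:dense} it is a scalar $\chi(\gamma)$. Comparing similitudes
gives $\chi^2=\sigma(\varepsilon)/\varepsilon$, so the character $\chi$ has
finite order. Hence $(\sigma,\chi)$ is an inner twist, and $\sigma$ fixes $F$.
\end{proof}

\section{The image of Galois}\label{sec:image}

In this section $\ell\in\LL$, the letter $\lambda$ denotes a prime of $F$ above
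$\ell$, and $H_\ell=\tilde\rho_\ell(G_K)$. One lemma serves in both
characteristics.

\begin{lemma}\label{lem:key}
Let $k=\Q_\ell$, or let $k=\F_\ell$ with $\ell$ sufficiently large. Write
$R=\OO_F\otimes k$ as a product of fields $R_\lambda$. Suppose that
$\h\subseteq\spf(R)$ is a $G_K$-stable $k$-subspace whose projection to each
$\spf(R_\lambda)$ is non-zero. Then $\h=\spf(R)$.
\end{lemma}

\begin{proof}
We have $\spf(R)\otimes_k\bar k=\bigoplus_\tau V_\tau$, where $\tau$ runs over
the $k$-algebra maps $R\to\bar k$ and $V_\tau$ is a copy of $\spf(\bar k)$.
Each $V_\tau$ is an irreducible $G_K$-module. For $k=\Q_\ell$ this follows from
Lemma~\ref{lem:dense}. For $k=\F_\ell$ it follows from
Lemma~\ref{lem:twists}(ii), since the adjoint representation of
$\Sp_4(\F_\ell)$ is absolutely irreducible.

The elements $t_p$ with $p\in\Sigma\setminus\{\ell\}$ generate the $k$-algebra
$R$. For $k=\Q_\ell$ this is Lemma~\ref{lem:twists}(iii). For $k=\F_\ell$, fix
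finitely many $p$ such that the $p^wt_p$ generate an order in $\OO_F$, and take
$\ell$ prime to these $p$ and to the index of the order. As $\Frob_p$ has trace
$\tau(t_p)$ on $V_\tau$, the $V_\tau$ are pairwise non-isomorphic.

It follows that $\h\otimes\bar k$ is the sum of some of the $V_\tau$. By
hypothesis, none is missing.
\end{proof}

\subsection{Open image}

\begin{proof}[Proof of Theorem~\ref{thm:image}\textup{(i)}]
The Lie algebra of $\G(\Q_\ell)$ is $\s\oplus\Q_\ell$, where
$\s=\spf(F\otimes\Q_\ell)$ and the second summand is central. Let $\h$ be the
Lie algebra of the compact subgroup $H_\ell$. By Lemma~\ref{lem:dense}, the
image of $H_\ell$ in each $\PGSp_4(F_\lambda)$ is infinite, so $\h$ has
non-zero projection to each $\spf(F_\lambda)$. By Lemma~\ref{lem:key}, $\h$
projects onto $\s$. Therefore $\h\supseteq[\h,\h]=[\s,\s]=\s$. The cyclotomic
character has infinite image, so $\h=\s\oplus\Q_\ell$.
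\end{proof}

\subsection{The precise image for almost all primes}

In the next theorem, $\log$ and $\exp$ are the usual series, which terminate on
unipotent and nilpotent matrices respectively.

\begin{theorem}[Nori {\cite[Thms.~A, B]{Nor}}]\label{thm:nori}
Let $\Gamma$ be a subgroup of $\GL_m(\F_\ell)$, with $\ell$ sufficiently large
in terms of $m$. Let $\h$ be the $\F_\ell$-span of the logarithms of the
unipotent elements of $\Gamma$. Then $\exp X\in\Gamma$ for every nilpotent
$X\in\h$.
\end{theorem}

In Nori's formulation, $\h$ is the Lie algebra of an algebraic group
$\tilde\Gamma$ containing all these $\exp X$, and the unipotent elements of
$\tilde\Gamma(\F_\ell)$ lie in $\Gamma$. We also need a standard lifting lemma,
proved by Serre's argument for $\SL_2$ \cite[Ch.~IV]{Ser68}.

\begin{lemma}\label{lem:lift}
Let $\ell\ge5$ be unramified in $F$. A closed subgroup $J$ of
$\Sp_4(\OO_F\otimes\Z_\ell)$ that maps onto $\Sp_4(\OO_F/\ell)$ is the whole
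group.
\end{lemma}

\begin{proof}
The maps $X\colon v\mapsto c\langle e,v\rangle e$ have square zero and generate
$\spf(\OO_F/\ell)$ additively. Given such an $X$, lift the transvection $1+X$
to $h=1+Y\in J$. Then $\ell\mid Y^2$ and $\ell^2\mid Y^\ell$, so
$h^\ell\equiv1+\ell X\pmod{\ell^2}$. By induction,
$h^{\ell^j}\equiv1+\ell^jX\pmod{\ell^{j+1}}$ for all $j\ge1$. Thus $J$ covers
every successive quotient of the congruence filtration, and so is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:image}\textup{(ii)}]
Let $\ell$ be large, let $R=\OO_F/\ell$, and let $\Gamma$ be the image of $G_K$
in $\GSp_4(R)\subset\GL_{4n}(\F_\ell)$. The unipotent elements of $\Gamma$ lie
in $\Sp_4(R)$, so their logarithms span a $G_K$-stable subspace
$\h\subseteq\spf(R)$. By Lemma~\ref{lem:twists}(ii), a Sylow $\ell$-subgroup of
$\Gamma$ has non-trivial image in each $\GSp_4(R_\lambda)$. Hence $\h=\spf(R)$
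by Lemma~\ref{lem:key}. By Theorem~\ref{thm:nori}, $\Gamma$ contains the
transvections of each factor $\Sp_4(R_\lambda)$, so it contains $\Sp_4(R)$.

The group $\Sp_4(R)$ is perfect. Lemma~\ref{lem:lift}, applied to the closure
of $[H_\ell,H_\ell]$, therefore gives
$H_\ell\supseteq\Sp_4(\OO_F\otimes\Z_\ell)$. Finally, the cyclotomic character
maps $G_K$ onto $\Z_\ell^\times$ when $\ell$ is unramified in $K$.
\end{proof}

\subsection{Adelic large image}

\begin{proof}[Proof of Theorem~\ref{thm:image}\textup{(iii)}]
Let $H=\tilde\rho_\LL(G_K)$. Regard $\Sp_4(F\otimes\Q_\ell)$ as a subgroup of
$\G(\widehat\Q_\LL)$, trivial away from $\ell$, and let $J_\ell$ be its
intersection with $H$. This is a closed normal subgroup of $H_\ell$.

Let $S$ be a Sylow pro-$\ell$ subgroup of $H$. For $q\ne\ell$, the image of $S$
in $H_q$ is finite, because $H_q$ has an open pro-$q$ subgroup. A finite
$\ell$-subgroup of $\GL_4$ in characteristic zero is abelian, because its
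irreducible degrees are powers of $\ell\ge5$. So commutators in $S$ are trivial
away from $\ell$. The image $S_\ell$ of $S$ in $H_\ell$ is a Sylow pro-$\ell$
subgroup, hence open, and we have shown that
\[
 [S_\ell,S_\ell]\subseteq J_\ell .
\]
By (i), the Lie algebra of $J_\ell$ contains $[\s,\s]=\s$. Thus $J_\ell$ is
open in $\Sp_4(F\otimes\Q_\ell)$ for every $\ell\in\LL$.

For large $\ell$, part (ii) shows that $S_\ell$ reduces to a product of Sylow
$\ell$-subgroups of the factors $\Sp_4(\OO_F/\lambda)$. These subgroups are
non-abelian. So the reduction of $J_\ell$ meets each factor in a normal
subgroup of order divisible by $\ell$, which must be the whole factor. By
Lemma~\ref{lem:lift}, $J_\ell=\Sp_4(\OO_F\otimes\Z_\ell)$.

By (i) and (ii), $\Omega=\prod_\ell H_\ell$ is a compact open subgroup of
$\G(\widehat\Q_\LL)$. Its closed subgroup $H$ contains $\prod_\ell J_\ell$,
which has finite index in the kernel of
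$\nu\colon\Omega\to\prod_\ell\Z_\ell^\times$. Moreover, $\nu(H)$ has index at
most $[K:\Q]$ in $\prod_\ell\Z_\ell^\times$. Hence $H$ has finite index in
$\Omega$, and is open.
\end{proof}

\section{The Chebotarev density theorem}\label{sec:cheb}

For a number field $M$, write $n_M$ for its degree, $d_M$ for the absolute
value of its discriminant, and $\pi_M(x)$ for the number of its primes of norm
at most $x$. Let $L/M$ be a finite Galois extension with group $G$, and let
$C\subseteq G$ be stable under conjugation. Then $\pi_C(x,L/M)$ counts the
primes of $M$ of norm at most $x$ that are unramified in $L$ and have Frobenius
in $C$. Hensel's bound for the different \cite[\S1]{Ser81} gives
\begin{equation}\label{eq:hensel}
 \log d_M\le n_M\sum_{p\mid d_M}\log(p\,n_M).
\end{equation}

We call a number field \emph{$\ell$-small} if it has degree at most
$\ell^{O(1)}$ and is unramified outside $\ell$ and a finite set of primes
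depending only on $f$. For such a field $M$, we have $\log d_M\ll n_M\log\ell$.

\subsection{Unconditional effective Chebotarev}

\begin{theorem}[Thorner--Zaman {\cite[Thm.~1.1]{TZ}}]\label{thm:tz}
Suppose that $L\ne\Q$, that $C$ is a conjugacy class, and that $A$ is an
abelian subgroup of $G$ meeting $C$. Let $m$ be the degree of $L^A$ and let $d$
be its absolute discriminant. Let $Q$ be the largest norm of the conductor of a
character of $A=\Gal(L/L^A)$. Then, with absolute implied constants,
\[
 \pi_C(x,L/M)\ll\frac{|C|}{|G|}\frac x{\log x}
 \qquad\text{for }x\gg d^{246}Q^{185}+d^{82}Q^{130}m^{246m}.
\]
\end{theorem}

By \cite[Prop.~2.5]{MMS}, we have
$\log Q\le2m\bigl(\log|A|+\sum_{p\mid d_L}\log p\bigr)$. So if $L$ is
$\ell$-small, the condition on $x$ holds as soon as
\begin{equation}\label{eq:range}
 \log x\ge c\,[L^A:\Q]\log\ell,
\end{equation}
where $c$ depends only on $f$. Taking $L=M$, we obtain for $\ell$-small $M$
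\begin{equation}\label{eq:ideals}
 \pi_M(x)\ll x/\log x\qquad\text{if }\log x\ge c\,n_M\log\ell .
\end{equation}
(For $M=\Q$ this is Chebyshev's bound.)

\subsection{Chebotarev density under GRH}

\begin{theorem}\label{thm:grh}
Assume GRH.
\begin{enumerate}
\item \textup{(Lagarias--Odlyzko; see \cite[Thm.~4]{Ser81}.)} If $M/\Q$ is
Galois, the number of primes up to $y$ that split completely in $M$ is
$\Li(y)/n_M+O(y^{1/2}\log(d_My))$.
\item \textup{(Zywina \cite[Thm.~2.3]{Zyw}.)} If $G$ is abelian, then
\[
 \pi_C(x,L/M)\ll\frac{|C|}{|G|}\frac x{\log x}
 +|C|^{1/2}n_M\frac{x^{1/2}}{\log x}
 \log\Bigl(2|G|\,d_M^{1/n_M}\prod_{p\mid d_L}p\Bigr).
\]
\end{enumerate}
\end{theorem}

If $L$ is $\ell$-small and $\ell\le x$, then (ii) gives
\begin{equation}\label{eq:zywina}
 \pi_C(x,L/M)\ll\frac{|C|}{|G|}\frac x{\log x}+|C|^{1/2}n_M\,x^{1/2}.
\end{equation}

\section{Unconditional bounds on $\pi_f(x,a)$}\label{sec:uncond}

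Let $\ell$ be a good prime, and let $\lambda$ be the corresponding prime of
$E$. Let $L$ be the field cut out by $\bar\rho_\lambda$. It is $\ell$-small,
and $G=\Gal(L/\Q)$ satisfies
$\Sp_4(\F_\ell)\subseteq G\subseteq\GSp_4(\F_\ell)$.

\subsection{The case of arbitrary $a$}

\begin{lemma}\label{lem:trace}
The proportion of elements of $G$ with any given trace is at most $2/\ell$.
\end{lemma}

\begin{proof}
Fix $e\ne0$ in $\F_\ell^4$. The transvections
$u_t\colon v\mapsto v+t\langle e,v\rangle e$ form a subgroup $U\subset G$ of
order $\ell$ that fixes $e$, and
\[
 \tr(gu_t)=\tr g+t\langle e,ge\rangle .
\]
So each trace occurs exactly once in the coset $gU$, unless
$\langle e,ge\rangle=0$. Since $G$ is transitive on non-zero vectors, the
proportion of $g$ with $\langle e,ge\rangle=0$ is
$(\ell^3-1)/(\ell^4-1)<1/\ell$.
\end{proof}

\begin{proof}[Proof of the first bound in Theorem~\ref{thm:uncond}]
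Any $g\in G$, together with the scalars in $G$, generates an abelian subgroup
of index at most $|\PGSp_4(\F_\ell)|<\ell^{10}$. By \eqref{eq:range},
Theorem~\ref{thm:tz} therefore applies to every conjugacy class of $G$ if
$\log x\ge c\,\ell^{10}\log\ell$. Sum over the classes of trace
$a\bmod\lambda$. By Lemma~\ref{lem:trace},
\[
 \pi_f(x,a)\ll1+\frac x{\ell\log x},
\]
where the first term accounts for $p=\ell$. By Lemma~\ref{lem:primes}, there is
a good prime $\ell\asymp(\log x/\log\log x)^{1/10}$ in the permitted range.
\end{proof}

\subsection{The case $a=0$}

Let $W$ be the kernel of the map $\bigwedge^2\F_\ell^4\to\F_\ell$ given by the
symplectic form. It has dimension five, and the wedge product gives it a
non-degenerate symmetric form $(\ ,\ )$. The action of $g$ by
$\simil(g)^{-1}\bigwedge^2g$ induces the classical isomorphism
$\PGSp_4(\F_\ell)\cong\SO(W)$, under which the image of $\Sp_4(\F_\ell)$ has
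index two.

\begin{lemma}\label{lem:lines}
An element $g\in G$ of trace zero fixes at least $\ell+1$ lines in $W$.
\end{lemma}

\begin{proof}
Write the eigenvalues of $g$ as $\alpha,\beta,\mu/\beta,\mu/\alpha$, with
$\mu=\simil(g)$. Its image $s\in\SO(W)$ has eigenvalues
$1,(\alpha/\beta)^{\pm1},(\alpha\beta/\mu)^{\pm1}$. Since
\[
 0=\tr g=(\alpha+\beta)\Bigl(1+\frac\mu{\alpha\beta}\Bigr),
\]
the generalised $(-1)$-eigenspace $W'$ of $s$ has dimension $2$ or $4$. It is
orthogonal to the other generalised eigenspaces, so it is non-degenerate. The
form $((s-s^{-1})u,v)$ on $W'$ is alternating, so its radical has even
dimension. This radical is $\ker(s+1)$, because $s-1$ is invertible on $W'$.
Hence $\ker(s+1)$, being non-zero, has dimension at least $2$. Every line in it
is fixed.
\end{proof}

\begin{proof}[Proof of the second bound in Theorem~\ref{thm:uncond}]
There are fewer than $2\ell^4$ lines in $W$. By Witt's theorem, they form three
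orbits under $\mathrm O(W)=\pm\SO(W)$, and hence at most six orbits under $G$.
Choose a line in each $G$-orbit, and let $M_1,\dots,M_r\subseteq L$ be the
fixed fields of their stabilisers. Thus $r\le6$ and $n_{M_i}<2\ell^4$.

For $p\nmid N\ell$, the lines fixed by $\Frob_p$ correspond bijectively to the
primes of norm $p$ in $M_1,\dots,M_r$. By Lemma~\ref{lem:lines},
\begin{equation}\label{eq:zero}
 \pi_f(x,0)\le1+\frac1\ell\sum_{i=1}^r\pi_{M_i}(x).
\end{equation}
By \eqref{eq:ideals}, this is $O(x/(\ell\log x))$ provided that
$\log x\ge2c\,\ell^4\log\ell$. By Lemma~\ref{lem:primes}, we may take
$\ell\asymp(\log x/\log\log x)^{1/4}$.
\end{proof}

\section{Conditional bounds on $\pi_f(x,a)$}\label{sec:cond}

We now assume GRH.

\subsection{The case $a\ne0$}

\begin{proof}[Proof of Theorem~\ref{thm:cond} for $a\ne0$]
Let $\mathcal P=\{p\in\Sigma:p\le x,\ a_p=a\}$. Apart from $O(1)$ primes, the
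equation $a_p=a$ implies $a=\sigma(a)=\chi(p)a$ for every inner twist, and
hence $p\in\Sigma$. So $\pi_f(x,a)=|\mathcal P|+O(1)$, and we may assume that
$\mathcal P$ is non-empty. Put
\[
 y=\bigl(x/(\log x)^2\bigr)^{1/(11n+1)}.
\]

We first choose $\ell$, by the averaging argument of \cite[Lem.~4.4]{MMS}. For
$p\in\mathcal P$, let $F(p)$ be the Galois closure over $\Q$ of the field
generated by $F$ and the roots of $P_p$. It has bounded degree. Its ramified
primes divide $d_F$ or the discriminant of the squarefree part of
$N_{F/\Q}(P_p)$, which has size at most $p^{O(1)}$. So
$\log d_{F(p)}\ll\log x$ by \eqref{eq:hensel}.

By Theorem~\ref{thm:grh}(i), the number of primes $\ell\in[y,2y]$ that split
completely in $F(p)$ is $\gg y/\log y$, uniformly in $p$. By
Lemma~\ref{lem:primes}, Lemma~\ref{lem:twists}(ii) and
Theorem~\ref{thm:image}(ii), all but $o(y/\log y)$ primes in $[y,2y]$ belong to
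$\LL$ and satisfy $\tilde\rho_\ell(G_K)=\G(\Z_\ell)$. By the pigeonhole
principle, one such $\ell$ splits completely in $F(p)$ for all $p$ in a subset
$\mathcal P'\subseteq\mathcal P$ with $|\mathcal P'|\gg|\mathcal P|$.

This $\ell$ splits completely in $F$. The reduction of $\tilde\rho_\ell$
therefore cuts out an $\ell$-small field $L$ with
\[
 \Gal(L/K)=\{(g_1,\dots,g_n,\nu)\in\GSp_4(\F_\ell)^n\times\F_\ell^\times:
 \simil(g_i)=\nu^w\text{ for all }i\}.
\]
Let $B$ be the subgroup in which every $g_i$ stabilises a fixed complete
isotropic flag, so that $g_i$ is upper triangular in an adapted basis. Its
index is $O(\ell^{4n})$. Taking $\nu$ and the diagonals of the $g_i$ maps $B$
onto an abelian group $T$ of order $(\ell-1)^{2n+1}$. Let $U$ be the kernel,
and let $D\subseteq T$ be the set of elements of trace $a$ in $\OO_F/\ell$.
Once $\nu$ and the first diagonal entry of $g_i$ are given, the trace condition
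is a quadratic equation for the second entry. Hence
$|D|\le2^n(\ell-1)^{n+1}$.

Let $p\in\mathcal P'$ with $p\ne\ell$. Each component $g_i$ of a Frobenius
element above $p$ has all its eigenvalues in $\F_\ell$. It stabilises a
complete isotropic flag: take an eigenvector $v$, and then an eigenvector in
$v^\perp/\langle v\rangle$. Since $\Sp_4(\F_\ell)$ is transitive on such flags,
some prime of $L$ above $p$ has its Frobenius in $B$. The prime of $L^B$ below
it has norm $p$, and its Frobenius in $T=\Gal(L^U/L^B)$ lies in $D$. By
\eqref{eq:zywina},
\[
 |\mathcal P|\ll1+\pi_D(x,L^U/L^B)
 \ll\frac x{y^n\log x}+y^{(n+1)/2}\,y^{4n}\,x^{1/2}.
\]
Both terms on the right equal $x^{1-\alpha}/(\log x)^{1-2\alpha}$, with
$\alpha=n/(11n+1)$.
\end{proof}

\subsection{The case $a=0$}

\begin{proof}[Proof of Theorem~\ref{thm:cond} for $a=0$]
Let $\ell\le x$ be a good prime. Apply \eqref{eq:zywina} to the trivial
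extensions $M_i/M_i$ and substitute in \eqref{eq:zero}. This gives
\[
 \pi_f(x,0)\ll\frac x{\ell\log x}+\ell^3x^{1/2}.
\]
By Lemma~\ref{lem:primes}, we may take $\ell\asymp x^{1/8}(\log x)^{-1/4}$.
Then $\pi_f(x,0)\ll x^{7/8}(\log x)^{-3/4}$.
\end{proof}

\begin{remark}
The arguments for $a=0$ in \cite[\S\S5.2, 6.2]{KKW} use two counts. They give
the projective $\ell$-adic image dimension $9n+1$, and they give the group of
triangular matrices with scalar diagonal in the residual image order about
$\ell^{5n}$. By Theorem~\ref{thm:image}, these should be $10n$ and
$\ell^{4n+1}$. The difference matters only for $n>1$, and the bounds stated
there follow for every $n$ from Theorems~\ref{thm:uncond} and~\ref{thm:cond}.
\end{remark}

\begin{thebibliography}{CDSS17}

\bibitem[Bel16]{Bel} J. Bella\"iche, \emph{Th\'eor\`eme de Chebotarev et
complexit\'e de Littlewood}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016).

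\bibitem[Car94]{Car} H. Carayol, \emph{Formes modulaires et repr\'esentations
galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math.
\textbf{165} (1994).

\bibitem[CDSS17]{CDSS} A. C. Cojocaru, R. Davis, A. Silverberg and
K. E. Stange, \emph{Arithmetic properties of the Frobenius traces defined by a
rational abelian variety}, Int. Math. Res. Not. (2017); arXiv:1504.00902.

\bibitem[CW22]{CW} A. C. Cojocaru and T. Wang, \emph{Bounds for the
distribution of the Frobenius traces associated to a generic abelian variety},
arXiv:2207.02913.

\bibitem[Jor12]{Jor} A. Jorza, \emph{$p$-adic families and Galois
representations for $\GSp(4)$ and $\GL(2)$}, Math. Res. Lett. \textbf{19}
(2012).

\bibitem[KKW22]{KKW} A. Kumar, M. Kumari and A. Weiss, \emph{On the
Lang--Trotter conjecture for Siegel modular forms}, arXiv:2201.09278.

\bibitem[LT76]{LT} S. Lang and H. Trotter, \emph{Frobenius distributions in
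$\GL_2$-extensions}, Lecture Notes in Math. \textbf{504}, Springer, 1976.

\bibitem[Mom81]{Mom} F. Momose, \emph{On the $l$-adic representations attached
to modular forms}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981).

\bibitem[MMS88]{MMS} M. R. Murty, V. K. Murty and N. Saradha, \emph{Modular
forms and the Chebotarev density theorem}, Amer. J. Math. \textbf{110} (1988).

\bibitem[Nor87]{Nor} M. V. Nori, \emph{On subgroups of $\GL_n(\F_p)$}, Invent.
Math. \textbf{88} (1987).

\bibitem[Rib85]{Rib} K. A. Ribet, \emph{On $l$-adic representations attached to
modular forms II}, Glasgow Math. J. \textbf{27} (1985).

\bibitem[Ser68]{Ser68} J.-P. Serre, \emph{Abelian $l$-adic representations and
elliptic curves}, Benjamin, 1968.

\bibitem[Ser81]{Ser81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme
de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981).

\bibitem[TZ18]{TZ} J. Thorner and A. Zaman, \emph{A Chebotarev variant of the
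Brun--Titchmarsh theorem and bounds for the Lang--Trotter conjectures}, Int.
Math. Res. Not. (2018); arXiv:1606.09238.

\bibitem[Wan90]{Wan} D. Wan, \emph{On the Lang--Trotter conjecture}, J. Number
Theory \textbf{35} (1990).

\bibitem[Wei84]{Wf} B. Weisfeiler, \emph{Strong approximation for Zariski-dense
subgroups of semi-simple algebraic groups}, Ann. of Math. \textbf{120} (1984).

\bibitem[Wei22]{Wei} A. Weiss, \emph{On the images of Galois representations
attached to low weight Siegel modular forms}, J. London Math. Soc. \textbf{106}
(2022); arXiv:1802.08537.

\bibitem[Zyw15]{Zyw} D. Zywina, \emph{Bounds for the Lang--Trotter
conjectures}, Contemp. Math. \textbf{655} (2015); arXiv:1508.07682.

\end{thebibliography}

\end{document}
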